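\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\Split}{\operatorname{Split}}
\newcommand{\Block}{\operatorname{Block}}
\newcommand{\Cover}{\operatorname{Cover}}

\title{Approximating Group Steiner Tree\\ via AND/OR Trees of Small Overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Group Steiner Tree one seeks a cheapest tree in an undirected graph that meets each of $g$ given vertex sets. If these sets have size at most $L$ and the graph is a tree, the algorithm of Garg, Konjevod, and Ravi achieves ratio $O(\log L\log g)$. We obtain the same ratio on every graph in quasi-polynomial time. In polynomial time we obtain $O(\log^2L\log g)$. All earlier polylogarithmic guarantees for general graphs contain a second factor that is essentially logarithmic in $g$ or in the size of the graph.

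We encode near-optimal solutions in an AND/OR tree in which, with $O(\log L)$ exceptions on each branch, subproblems that are solved together use disjoint vertex sets. An entropy argument shows that rounding on such a tree loses only $O(\log L)$, whatever its depth.
\end{abstract}

\section{Introduction}

An instance of Group Steiner Tree consists of an undirected $n$-vertex graph with nonnegative edge costs, a root $r$, and vertex sets $S_1,\dots,S_g$ called groups. A feasible solution is a tree that contains $r$ and a vertex of every group. We denote the minimum cost by $\OPT$ and the size of the largest group by $L$, and we assume $L,g\ge2$. Reich and Widmayer~\cite{RW89} introduced the problem for circuit layout, where a component can be wired at any one of its ports. It generalizes both Steiner Tree and Set Cover.

Garg, Konjevod, and Ravi~\cite{GKR00} gave an $O(\log L\log g)$-approximation on trees. Probabilistic tree embeddings~\cite{FRT04} carry it over to general graphs with ratio $O(\log n\log L\log g)$, and it has since been open whether the additional factor is necessary. Hajiaghayi and Yun~\cite{HY} recently achieved $O(\log n\log g)$, and Belgi and Nutov~\cite{BN26} improved this to $O(\log\min\{n,g\}\log g)$. These ratios match the bound for trees when groups are polynomially large. Belgi and Nutov point out that their result does not imply $O(\log L\log g)$.

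For smaller groups the gap persists even in quasi-polynomial time, where the best ratio is $O(\log^2g/\log\log g)$~\cite{GLL19,GN20}. The one further guarantee is the $2L$-approximation of Slav\'ik~\cite{Sla97}. Thus, for groups of size $\log^2g$, the known ratio is $O(\log g\log\log g)$ on trees and nearly $\log^2g$ on general graphs.

We show that the ratio for trees is attainable on all graphs.

\begin{theorem}\label{thm:main}
There is a randomized algorithm for Group Steiner Tree that returns a feasible tree of expected cost $O(\log L\log g)\OPT$. Its running time is $n^{O(\log n\log L)}$ times a polynomial in the input size.
\end{theorem}

Halperin and Krauthgamer~\cite{HK03} exclude ratio $\log^{2-\varepsilon}N$ for inputs of size $N$, even on trees, unless $\mathrm{NP}$ has randomized quasi-polynomial-time algorithms. Under this assumption, neither logarithm in Theorem~\ref{thm:main} can be replaced by a smaller power of it.

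We do not reach the same ratio in polynomial time, and this remains open. We come within a factor $\log L$, which does not depend on $n$ or $g$.

\begin{theorem}\label{thm:poly}
There is a randomized polynomial-time algorithm for Group Steiner Tree that returns a feasible tree of expected cost $O(\log^2L\log g)\OPT$.
\end{theorem}

For groups of size polylogarithmic in $g$, this ratio is $O(\log g\,(\log\log g)^2)$. Doubling and shortcutting a tree gives the following consequence.

\begin{corollary}
The guarantees of Theorems~\ref{thm:main} and~\ref{thm:poly} also hold for finding a shortest tour that meets every group in a symmetric metric.
\end{corollary}

\subsection{Technical overview and comparison to previous algorithms}

Several algorithms unfold a dynamic program into a tree and then apply the rounding of~\cite{GKR00}; see~\cite{CDLV17,GLL19}. We use the following version of this framework. An \emph{AND/OR tree} is a rooted tree whose internal nodes have type AND or OR. Every node carries a possibly empty set of edges, and a leaf may carry a vertex as its \emph{label}. A \emph{selection} consists of the root, all children of each selected AND node, and exactly one child of each selected OR node. Its cost is the sum of the edge costs over its nodes. It \emph{meets} a group if one of its labels belongs to the group. The tree is \emph{sound} if the edges of every selection connect all labels of that selection to $r$.

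The usual rounding analysis loses a factor proportional to the depth. A recursion that repeatedly guesses the midpoint of a tour, as in~\cite{CP05}, has depth $\log g$ however small the groups are. We show that only some levels need to be counted. The \emph{label set} of a node is the set of labels below it. An AND/OR tree has \emph{overlap} at most $k$ if some children of AND nodes can be marked so that
\begin{itemize}
\item the unmarked children of each AND node have pairwise disjoint label sets, and
\item every root-to-leaf path contains at most $k$ marked nodes.
\end{itemize}

\begin{lemma}\label{lem:round}
Suppose that an AND/OR tree of overlap at most $k$ has a selection of cost at most $\beta$ that meets at least $g/2$ groups. In time polynomial in the sizes of the tree and the instance, we can sample a selection that has expected cost at most $\beta$ and meets in expectation at least
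\[
\frac{g}{2(1+2k+\ln L)}
\]
groups.
\end{lemma}

The reason is that a branching into disjoint label sets reveals information about which vertex of a group is used, and the entropy of this vertex is at most $\ln L$. It remains to build a tree of overlap $O(\log L)$. We first normalize the instance.

\begin{lemma}\label{lem:simple}
Suppose that $0<\OPT\le B\le2\OPT$, and rescale the costs so that $B=2n$. Given $B$, we can construct in polynomial time a metric $(V,d)$ on at most $n$ points, including $r$, and $g$ groups of size at most $L$ in $V$, such that:
\begin{enumerate}
\item Distinct points have distance greater than $2$, and all points are within distance $B$ of $r$.
\item Some path $P^*$ of length at most $4B$ starts at $r$ and meets every group.
\item Any edge set of cost $c$ that connects $r$ to every group can be converted into a solution of the original instance of cost at most $c+B$.
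\end{enumerate}
\end{lemma}

We call an instance \emph{simplified} if it has the first two properties and every point other than $r$ belongs to a group. Deleting points that lie in no group preserves these two properties, and so does deleting groups. Our main structural result is the following.

\begin{lemma}\label{lem:structure}
For every simplified instance we can construct a sound AND/OR tree of size $n^{O(\log n\log L)}$ and overlap $O(\log L)$ in which some selection of cost $O(B)$ meets at least $g/2$ groups.
\end{lemma}

To measure progress, let the \emph{weight} $\mu(v)$ be the number of groups containing $v$. The total weight is at most $Lg$. If every overlapping step halves the total weight of the open subproblems, then after $\lceil\log(2L)\rceil$ such steps we can abandon them and lose at most $g/2$ groups.

An overlapping step cuts $P^*$ into pieces that lie in balls of small weight, and it reconnects these pieces through a precomputed skeleton. The price is roughly the sum of the distances between the two ends of each piece. This can be $\Theta(B)$ in every step, which is the source of the additional factor $\log L$ in Theorem~\ref{thm:poly}.

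To remove this factor, we sort the points of each ball by their distance from the start of the piece. Wherever the piece crosses this order at most $k=O(\log L)$ times, we guess the crossing edges. Such a split creates no overlap. The distance between the ends of a piece is then at most the length of the guessed edges plus a $1/k$ fraction of the length of the piece. An edge is guessed only once, so $k$ overlapping steps together cost $O(B)$.

\subsection{Other related work}

Chalermsook, Das, Laekhanukit, and Vaz~\cite{CDLV17} round an unfolded dynamic program to avoid tree embeddings on graphs of bounded treewidth. We analyze the rounding through a second moment, in the spirit of Rothvo\ss~\cite{Rot11}, and replace the bound by depth with a bound by entropy.

Ordering a path by distance from its start, and bounding the ranges that it crosses many times, is a technique from orienteering~\cite{BCK07,CKP12}. Separating the sparse and dense portions of a tour is central to the approximation scheme for TSP in doubling metrics~\cite{BGK16}. Our skeleton groups single-linkage clusters by a stopping rule. Its analysis is related to moat packing~\cite{AKR95,GW95} and to the multiscale length estimates of Jones~\cite{Jon90}. The size bound for Theorem~\ref{thm:poly} uses telescoping ratios of ball sizes, as in~\cite{FRT04}.

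\subsection{Notation}

An edge of a metric is a pair of points, and its cost or length is their distance. A path is a nonempty sequence of distinct points, and $d(P)$ is its length. The set $\Ball(x,s)$ consists of the points within distance at most $s$ of $x$. We write $\mu(X)=\sum_{v\in X}\mu(v)$. In a simplified instance, only $r$ can have weight zero. Logarithms written $\log$ are binary.

An \emph{empty leaf} has no label and no edges. To make a subtree \emph{optional} means to place it below a new OR node whose other child is an empty leaf. A selection \emph{enters} a subtree if it contains the root of that subtree.

\subsection{Organisation}

Section~\ref{sec:algorithm} defines the AND/OR tree and the algorithm. Section~\ref{sec:guarantee} exhibits a cheap selection and proves Lemma~\ref{lem:round}. Section~\ref{sec:time} completes the proofs of Lemma~\ref{lem:structure} and Theorem~\ref{thm:main}, and Section~\ref{sec:poly} proves Theorem~\ref{thm:poly}. The normalization and the skeleton are constructed in Sections~\ref{sec:simple} and~\ref{sec:skeleton}.

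\section{Algorithm}\label{sec:algorithm}

We begin with the tool for the overlapping steps. Let $(Y,d)$ be a finite metric in which distinct points have distance greater than $2$. Fix a base point $o\in Y$, nonnegative weights $\mu$ with $\mu(Y)>0$, and a power of two $\lambda\ge1$. The \emph{scales} are the numbers $1,2,4,\dots,\lambda$. Define a measure of total mass $2\lambda$ by
\[
\nu(Z)=\lambda\,\frac{\mu(Z)}{\mu(Y)}+\lambda\cdot\mathbf 1[o\in Z].
\]
For $x\in\Ball(o,\lambda)$, let $t_\lambda(x)$ be the smallest scale $t$ such that
\[
\nu(\Ball(x,s))\ge s\qquad\text{for all scales }s\ge t.
\]
This is well defined because $\Ball(x,\lambda)$ contains $o$. Note that $t_\lambda(o)=1$. Writing $t=t_\lambda(x)$, the separation of the points and the minimality of $t$ give
\begin{equation}\label{eq:light}
\begin{aligned}
t=1&\ \Longrightarrow\ \Ball(x,t/2)=\{x\},\\
t>1&\ \Longrightarrow\ o\notin\Ball(x,t/2)\ \text{ and }\ \mu(\Ball(x,t/2))<\frac{t}{2\lambda}\,\mu(Y).
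\end{aligned}
\end{equation}
Halving $\lambda$ halves $\nu$, so $t_{\lambda/2}(x)\ge t_\lambda(x)$ whenever both are defined.

A \emph{port} is a pair $(x,t)$ with $x\in\Ball(o,\lambda)$ and a scale $t\ge t_\lambda(x)$. An \emph{attachment} consists of a port $(x,t)$, an entry point $u\in\Ball(x,t)$, and an AND/OR tree $F$ whose labels lie in $\Ball(x,t)$.

\begin{lemma}\label{lem:skeleton}
Given $Y,o,\mu,\lambda$ and a list of attachments, we can construct in polynomial time an AND/OR tree, called the skeleton, that contains the tree of each attachment once and has no other labels, such that:
\begin{enumerate}
\item If all attached trees have overlap at most $k$, the skeleton has overlap at most $k+1$.
\item If a selection enters an attached tree, its edges connect the corresponding entry point to $o$.
\item For every sequence of attachments, with repetitions allowed and with ports $(x_1,t_1),\dots,(x_m,t_m)$, some selection enters exactly their trees and has cost
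\[
O\Bigl(\lambda+\sum_{j\le m}t_j+\sum_{j<m}d(x_j,x_{j+1})\Bigr)
\]
outside these trees.
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:skeleton}. The constant in the last item is absolute. In particular, it does not depend on the number of scales.

\subsection{Formal definition of the algorithm}

Fix a simplified instance and set $k=\lceil\log(2L)\rceil$. A \emph{subproblem} $(X,\Pi,a)$ consists of a set $X\subseteq V$, a nonempty list $\Pi$ of at most $k+1$ pairs $(u,v)\in X^2$, and an integer $0\le a\le k$. A pair may have $u=v$. Let $R$ denote the set of points that occur in $\Pi$. We define two AND/OR trees for each subproblem.

\paragraph{The tree $\Split(X,\Pi,a)$.}
The root is an OR node with one child for each way of making the following choices.
\begin{enumerate}
\item Choose $p\in V$ and sort $X$ by distance from $p$, breaking ties by a fixed order of $V$. Divide the sorted list into consecutive parts $X_1,X_2,X_3$ with $|X_1|,|X_3|\le|X|/2$. Parts may be empty.
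\item Replace each $(u,v)\in\Pi$ by a sequence $(u_1,v_1),\dots,(u_j,v_j)$ with $u_1=u$ and $v_j=v$. Each new pair must lie within one part, and each part may receive at most $k+1$ pairs in total. Let $\Pi_i$ list the pairs in $X_i$.
\end{enumerate}
This child is an AND node that carries the edges $v_1u_2,\dots,v_{j-1}u_j$ of all the sequences. Its children are $\Split(X_1,\Pi_1,a)$, $\Block(X_2,\Pi_2,a)$, and $\Split(X_3,\Pi_3,a)$. Parts without pairs are omitted.

\paragraph{The tree $\Block(X,\Pi,a)$.}
The root is an AND node that carries the edge $uv$ for each $(u,v)\in\Pi$. It has one labeled leaf for each point of $R$. If $a\ge1$ and $\mu(X\setminus R)>0$, it has one more child. This child is an OR node over an empty leaf and one skeleton for each power of two $\lambda\in[1,160B]$.

These skeletons are built in the metric obtained from $X$ by contracting $R$ to a point $o$ of weight zero. That is, $Y=(X\setminus R)\cup\{o\}$ and
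\[
d_R(x,o)=d(x,R),\qquad d_R(x,y)=\min\{d(x,y),\,d(x,R)+d(y,R)\}.
\]
For each port $(x,t)$, let $X'=\Ball(x,t/2)\setminus\{o\}$, with the ball taken in $Y$. For all $u,v\in X'$, we attach $\Split(X',\{(u,v)\},a-1)$ at this port with entry point $u$. Finally, each skeleton edge is replaced by the one or two edges of $(V,d)$ that realize its length.

\paragraph{The full tree.}
Let $\mathcal F$ be an OR node over the trees $\Split(V,\{(r,v)\},k)$ for $v\in V$.

\medskip\noindent
\begin{minipage}{\linewidth}
\hrule\smallskip
\textbf{Algorithm 1: Group Steiner Tree for a guess $B$}
\smallskip\hrule
\begin{enumerate}
\item Apply Lemma~\ref{lem:simple}.
\item Repeat $\lceil2(1+2k+\ln L)\ln g\rceil$ times, or until no group remains:
\begin{enumerate}
\item Delete all points other than $r$ that lie in no remaining group.
\item Build $\mathcal F$ for the remaining groups and sample a selection by Lemma~\ref{lem:round}.
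\item Buy its edges and delete the groups that it meets.
\end{enumerate}
\item Connect each remaining group directly to $r$, and convert the result to the original graph.
\end{enumerate}
\hrule
\end{minipage}
\medskip

A guess is discarded if some group is empty after step~1, or if the linear program used for Lemma~\ref{lem:round} is infeasible.

\section{Approximation guarantee}\label{sec:guarantee}

\begin{lemma}\label{lem:sound}
The tree $\mathcal F$ is sound and has overlap at most $k$.
\end{lemma}

\begin{proof}
We show by induction that both trees for $(X,\Pi,a)$ have labels in $X$ and overlap at most $a$, and that each selection connects the two points of every pair and connects each of its labels to $R$.

In $\Split$, the three parts are disjoint, so no child needs a mark. The guessed edges join the new pairs into a chain from $u$ to $v$ for every $(u,v)\in\Pi$. In particular, they connect all points of the new pairs to $R$.

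In $\Block$, the pairs are joined directly. The labeled leaves lie in $R$ and the labels of the skeletons lie in $X\setminus R$, so again no child of the root needs a mark. The remaining claims follow from items 1 and 2 of Lemma~\ref{lem:skeleton}, since being connected to $o$ means being connected to a point of $R$.

At the top level the only pair is $(r,v)$. Hence every selected label is connected to $r$.
\end{proof}

\subsection{The recursive guarantee}

We construct a selection that follows $P^*$. Whenever it enters a subproblem $(X,\Pi,a)$, the pairs in $\Pi$ will be the endpoints of vertex-disjoint subpaths of $P^*$ that lie in $X$. The \emph{span} of a path is the distance between its first and last points. The next two lemmas describe the choices in $\Split$ and in $\Block$.

\begin{lemma}\label{lem:split}
Let $P$ be a $u$--$v$ path in $X$. There is a partition of $X$ into blocks, and a way to make the choices in $\Split(X,\{(u,v)\},a)$ down to the first $\Block$ nodes, such that:
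\begin{enumerate}
\item There is one selected $\Block$ node for each block visited by $P$. Its pairs are the endpoints of the maximal subpaths of $P$ in that block.
\item The edges bought on the way are exactly the edges of $P$ between different blocks.
\item The total length $c(P)$ of these edges satisfies
\begin{equation}\label{eq:span}
d(u,v)\le c(P)+d(P)/k.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Sort $X$ by distance from $u$. Call a division of this list into a prefix and a suffix \emph{thin} if at most $k$ edges of $P$ cross it. The thin divisions cut $X$ into blocks. At most $2k$ edges of $P$ have exactly one end in a given union of consecutive blocks. Therefore $P$ has at most $k+1$ maximal subpaths in such a union.

At every $\Split$ node choose $p=u$, let $X_2$ be the block containing the median of the current set, and divide the pairs according to $P$. The sets $X_1$ and $X_3$ are again unions of consecutive blocks, so all these choices are permitted. This proves the first two items.

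For $0\le\theta<d(u,v)$, consider the division with prefix $X\cap\Ball(u,\theta)$. It is crossed by at least one edge of $P$. By the triangle inequality, the values of $\theta$ for which a fixed edge crosses have measure at most the length of that edge. The values for which the division is not thin thus have measure at most $d(P)/k$. A thin division is crossed only by edges between different blocks, so the other values have measure at most $c(P)$.
\end{proof}

\begin{lemma}\label{lem:block}
Suppose that $a\ge1$ and that $\Pi$ lists the endpoints of vertex-disjoint subpaths $Q_1,\dots,Q_m$ of $P^*$ in $X$, at least one of which has an interior point. Then the interiors of these paths can be partitioned into subpaths, called pieces, and the choices in $\Block(X,\Pi,a)$ can be made, such that:
\begin{enumerate}
\item We enter exactly one attached tree $\Split(X_P,\{(u,v)\},a-1)$ for each piece $P$. Here $P$ lies in $X_P$ and has endpoints $u$ and $v$.
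\item The weights of the sets $X_P$ with $|X_P|\ge2$ sum to at most $\mu(X)/2$.
\item The cost outside the attached trees is $O(\Lambda)$, where $\Lambda$ is the sum of the spans of the pieces and of the lengths of those edges of $Q_1,\dots,Q_m$ that belong to no piece.
\end{enumerate}
\end{lemma}

\begin{proof}
An interior point of $P^*$ differs from $r$. Hence $\mu(X\setminus R)>0$ and the skeletons exist. After $R$ is contracted, the paths with an interior point concatenate to a closed walk $W$ in $Y$ that starts at $o$. Its length is at most $4B$. Let $D$ be the largest distance from $o$ to a point of $W$. Until the last paragraph of the proof, balls and distances refer to $d_R$.

\smallskip\noindent\emph{Anchors.}
For a power of two $\lambda\ge D$, define positions on $W$ called \emph{$\lambda$-anchors}. The initial position is an anchor. After an anchor at point $x$, the next anchor is the first position outside $\Ball(x,t_\lambda(x)/2)$. By \eqref{eq:light}, each occurrence of $o$ is an anchor, and so is the position following it.

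Call the distance between consecutive anchors a \emph{step}, and let $\sigma(\lambda)$ be the sum of all steps. The step leaving $x$ exceeds $t_\lambda(x)/2$. Each point of $W$ lies in the ball of the last anchor at or before it. It follows that
\[
D\le\sigma(\lambda)\le4B.
\]

\smallskip\noindent\emph{Choosing the skeleton.}
Let $\lambda\ge D$ be the smallest power of two with $\sigma(\lambda)\le\lambda/20$. Then $\lambda\ge20D$. Thus $\sigma(\lambda/2)$ is defined, and it exceeds $\lambda/40$ by minimality. In particular $\lambda<160B$, so we may select the skeleton for $\lambda$.

Let $y_0,\dots,y_j$ be the shortest initial sequence of $(\lambda/2)$-anchors whose steps have sum $\sigma'>\lambda/40$. Every step is at most $2D\le\lambda/10$, so
\begin{equation}\label{eq:sigma}
\lambda/40<\sigma'\le\lambda/8.
\end{equation}

\smallskip\noindent\emph{The pieces.}
Cut $W$ immediately before every $\lambda$-anchor and before each of $y_0,\dots,y_j$. Every occurrence of $o$ becomes isolated, and the other parts are our pieces. Assign a port to each piece by the first rule that applies.
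\begin{itemize}
\item A piece starting at a $\lambda$-anchor $x$ receives $(x,t_\lambda(x))$.
\item A piece starting at $y_i$ with $i<j$ receives $(y_i,t_{\lambda/2}(y_i))$. This is a port because $t_{\lambda/2}\ge t_\lambda$.
\item A piece starting at $y_j$ receives the port of the last $\lambda$-anchor before it.
\end{itemize}
A piece with port $(x,t)$ lies in $\Ball(x,t/2)\setminus\{o\}$, which we take as $X_P$. The attachment required in item 1 therefore exists.

The radii $t/2$ under the three rules sum to at most $\sigma(\lambda)$, $\sigma'$, and $\sigma(\lambda)$, respectively. Their total is less than $\lambda/4$. By \eqref{eq:light}, applied with $\lambda$ or with $\lambda/2$, every set $X_P$ with at least two points satisfies
\[
\mu(X_P)\le\frac t2\cdot\frac{2\mu(X)}{\lambda}.
\]
Summing proves item 2.

\smallskip\noindent\emph{The cost.}
List the attachments from the first and third rules in their order along $W$, and then those from the second rule. The distances between consecutive ports sum to at most $\sigma(\lambda)+\sigma'$. By Lemma~\ref{lem:skeleton} and \eqref{eq:sigma}, entering these attachments costs $O(\lambda)=O(\sigma')$.

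Since $W$ was cut before each $y_i$, the triangle inequality and $d_R\le d$ give $\sigma'\le\Lambda$. The triangle inequality for $d$ also bounds the cost of the edges $uv$, $(u,v)\in\Pi$, by $\Lambda$.
\end{proof}

The anchors $y_i$ serve only to ensure that $\Lambda=\Omega(\lambda)$. We can now combine the two lemmas.

\begin{lemma}\label{lem:complete}
Some selection of $\mathcal F$ has cost $O(B)$ and meets at least $g/2$ groups.
\end{lemma}

\begin{proof}
Regard $P^*$ as a piece with $X_{P^*}=V$ and parameter $a=k$. Apply Lemma~\ref{lem:split} to every piece, and apply Lemma~\ref{lem:block} to every resulting block. If a block has $a=0$, or if none of its paths has an interior point, call it \emph{final} and select no skeleton.

\smallskip\noindent\emph{Cost.}
Each edge of $P^*$ leaves the recursion exactly once, in one of three ways. It joins different blocks in Lemma~\ref{lem:split}, it belongs to no piece in Lemma~\ref{lem:block}, or it lies in a final block. The $\Split$ nodes buy precisely the edges of the first kind. A final block costs at most the total length of its edges.

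The remaining cost is $O(\sum\Lambda)$, where the sum ranges over the blocks that are not final. The edges of the second kind contribute their own length to this sum. By \eqref{eq:span}, the spans of the pieces contribute at most the length of the edges of the first kind plus $\sum_Pd(P)/k$. Pieces created with the same parameter $a\in\{0,\dots,k-1\}$ are disjoint subpaths of $P^*$. Hence
\[
\sum\Lambda\le d(P^*)+k\cdot\frac{d(P^*)}{k}\le8B.
\]

\smallskip\noindent\emph{Coverage.}
Let $M_a$ be the sum of $\mu(X)$ over the selected nodes $\Block(X,\Pi,a)$ with $|X|\ge2$. The blocks of one piece are disjoint subsets of $X_P$. Thus $M_k\le Lg$, and Lemma~\ref{lem:block} gives $M_{a-1}\le M_a/2$. We obtain $M_0\le2^{-k}Lg\le g/2$.

Every point of $P^*$ becomes a selected label unless it is an interior point of a path in a block with $a=0$. Such points have total weight at most $M_0$, so they belong to at most $g/2$ groups. Since $P^*$ meets every group, the selection meets all other groups.
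\end{proof}

\subsection{The rounding guarantee}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
We use a linear program with a variable $x_w\ge0$ for each node $w$. It also has a variable $z_{i,p}\ge0$ for each group $i$ and each leaf $p$ labeled in $S_i$. Let $z_{i,w}$ be the sum of $z_{i,p}$ over the leaves in the subtree of $w$, and let $\rho$ be the root. We minimize $\sum_wx_w\operatorname{cost}(w)$ subject to
\[
\begin{aligned}
x_\rho&=1,\\
x_c&=x_w&&\text{for each child $c$ of an AND node $w$},\\
\textstyle\sum_{c\text{ child of }w}x_c&=x_w&&\text{for each OR node $w$},\\
z_{i,w}&\le x_w&&\text{for all $i$ and $w$},\\
\textstyle\sum_iz_{i,\rho}&\ge g/2.
\end{aligned}
\]
The assumed selection, together with one leaf for each group that it meets, is a solution of cost at most $\beta$.

Sample a selection from an optimal solution by choosing the child $c$ of each selected OR node $w$ independently with probability $x_c/x_w$. Node $w$ is selected with probability $x_w$, so the expected cost is at most $\beta$.

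Fix a group $S_i$ with $z_{i,\rho}>0$ and drop the index $i$. In all sums we omit nodes with $z_w=0$. Let $Z$ be the sum of $z_p/x_p$ over the selected leaves $p$. Then $\mathbb E[Z]=z_\rho$, and the group is met whenever $Z>0$. Two distinct leaves $p,q$ with lowest common ancestor $w$ are both selected with probability $x_px_q/x_w$ if $w$ is an AND node, and with probability zero otherwise. Therefore
\begin{equation}\label{eq:second}
\mathbb E[Z^2]\le z_\rho+\sum_{w\text{ AND}}\ \sum_{\substack{c\ne c'\\\text{children of }w}}\frac{z_cz_{c'}}{x_w}.
\end{equation}

\smallskip\noindent\emph{Marked children.}
Since $z_w\le x_w$, the terms in which $c$ or $c'$ is marked sum to at most $2\sum_{c\text{ marked}}z_c$. Each leaf lies below at most $k$ marked nodes, so this is at most $2kz_\rho$.

\smallskip\noindent\emph{Unmarked children.}
At an AND node $w$, let $b_w\le x_w$ be the sum of $z_c$ over the unmarked children. Their terms in \eqref{eq:second} sum to at most
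\[
\sum_{c\text{ unmarked}}z_c\Bigl(1-\frac{z_c}{b_w}\Bigr)
\le\sum_{c\text{ unmarked}}z_c\ln\frac{b_w}{z_c}=:I_w.
\]
For a nonnegative vector $y$ indexed by $S_i$, put $H(y)=\sum_vy_v\ln(\|y\|_1/y_v)$. This function is nonnegative, concave, and homogeneous of degree one, and hence superadditive. If vectors $y^c$ have disjoint supports and sum to $y$, then
\[
H(y)=\sum_cH(y^c)+\sum_c\|y^c\|_1\ln\frac{\|y\|_1}{\|y^c\|_1}.
\]
Let $y^w_v$ be the sum of $z_p$ over the leaves below $w$ with label $v$. Apply the identity to the unmarked children of $w$ and superadditivity to the others. With $I_w=0$ for OR nodes, we get
\[
H(y^w)\ge I_w+\sum_{c\text{ child of }w}H(y^c)
\]
at every internal node. Summing over the tree yields $\sum_wI_w\le H(y^\rho)\le z_\rho\ln L$.

Altogether $\mathbb E[Z^2]\le(1+2k+\ln L)z_\rho$. By Cauchy--Schwarz,
\[
\mathbb P[Z>0]\ge\frac{\mathbb E[Z]^2}{\mathbb E[Z^2]}\ge\frac{z_\rho}{1+2k+\ln L}.
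\]
Summing over the groups proves the lemma.
\end{proof}

\section{Running time and proof of the main theorem}\label{sec:time}

\paragraph{Size of the tree.}
Consider two consecutive $\Split$ subproblems on a root-to-leaf path. Either $|X|$ drops by a factor of at least two, or $a$ decreases and $|X|$ does not increase. The path thus contains at most $\log n+k+1$ such subproblems.

A $\Split$ node has $n^{O(k)}$ choices. As $B=2n$, a $\Block$ node has $O(\log n)$ skeletons, each with polynomially many nodes and attachments. Hence $\mathcal F$ can be built in time
\[
n^{O(k(\log n+k))}=n^{O(\log n\log L)},
\]
up to a polynomial in the input size, where we use $L\le n$. With Lemmas~\ref{lem:sound} and~\ref{lem:complete}, this proves Lemma~\ref{lem:structure}.

\paragraph{Number of rounds.}
Assume that the guess $B$ is correct, and write $\gamma=1+2k+\ln L=O(\log L)$. In every round the remaining groups form a simplified instance. By Lemma~\ref{lem:round}, the round has expected cost $O(B)$ and multiplies the expected number of remaining groups by at most $1-1/(2\gamma)$. After $\lceil2\gamma\ln g\rceil$ rounds this expectation is at most one. Step~3 pays at most $B$ for each remaining group and at most $B$ for the conversion. The expected total cost is $O(\gamma\log g)B=O(\log L\log g)\OPT$.

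\paragraph{Guessing the optimum.}
Let $\Delta$ be the largest distance from $r$ to a group. Then $\Delta\le\OPT\le g\Delta$, and the case $\Delta=0$ is trivial. We try $B=2^j\Delta$ for $0\le j\le\lceil\log g\rceil$ and keep the cheapest result. This completes the proof of Theorem~\ref{thm:main}, subject to Lemmas~\ref{lem:simple} and~\ref{lem:skeleton}.

\section{A polynomial-time variant}\label{sec:poly}

For Theorem~\ref{thm:poly} we use skeletons alone, and we attach their subproblems to a restricted family of regions. We construct a sound tree of polynomial size and overlap at most $k=\lceil\log(32L)\rceil$ that has a selection of cost $O(kB)$ meeting at least $g/2$ groups. Using this tree in Algorithm~1 proves the theorem.

\paragraph{Regions.}
Let $s$ be a power of two, possibly smaller than one. Process the points $v\in V$ in nonincreasing order of $|\Ball(v,s)|$. Make $v$ an \emph{$s$-center} if its distance from every earlier $s$-center exceeds $2s$. For an $s$-center $p$, define
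\[
Z(p,s)=\{v\in\Ball(p,3s):|\Ball(v,s)|\le|\Ball(p,s)|\}.
\]
These regions have two properties.
\begin{enumerate}
\item[(a)] Every nonempty set of diameter at most $s$ lies in some $Z(p,s)$.
\item[(b)] A point $v$ lies in at most $|\Ball(v,4s)|/|\Ball(v,s)|$ of the sets $Z(p,s)$.
\end{enumerate}
For (a), take a point $y$ of the set that maximizes $|\Ball(y,s)|$, and take a center within distance $2s$ of $y$ that was processed no later than $y$. For (b), the balls $\Ball(p,s)$ of the relevant centers are disjoint, lie in $\Ball(v,4s)$, and each have at least $|\Ball(v,s)|$ points.

\paragraph{The tree.}
For nonempty $X\subseteq\Ball(p,3s)$, we define a tree $\Cover(X,p,s,a)$ with labels in $X$. If $X=\{v\}$, it is a leaf with label $v$ and edge $pv$. If $|X|\ge2$ and $a=0$, it is an empty leaf. Otherwise it is the skeleton for $Y=V$, $o=p$, and $\lambda=16s$, with the weights outside $X$ set to zero. Here $s>1/3$, because $X$ contains two points at distance greater than $2$.

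The attachments are as follows. Consider each power of two $s'\in[1/16,s/2]$ and each $s'$-center $p'$ for which $X'=X\cap Z(p',s')$ is nonempty. If there is a port $(x,16s')$ with $d(x,p')\le3s'$, fix one such port. Attach $\Cover(X',p',s',a-1)$ to it with entry point $p'$. This is a valid attachment, since $X'\subseteq\Ball(x,6s')$.

The full tree is $\Cover(V,r,s_0,k)$, where $s_0\in[B,2B)$ is a power of two. By Lemma~\ref{lem:skeleton}, it is sound and has overlap at most $k$.

\paragraph{Size.}
A subproblem that contains $v$ is determined by a sequence of regions that contain $v$ and have strictly decreasing radii. There are $J=\log n+O(1)$ possible values of $s$. By (b), the number of these subproblems is at most
\[
\prod_s\Bigl(1+\frac{|\Ball(v,4s)|}{|\Ball(v,s)|}\Bigr)\le2^Jn^2=O(n^3),
\]
as the product of the ratios telescopes. The whole tree therefore has polynomial size.

\paragraph{A selection.}
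Each selected subproblem is assigned a family of subpaths of $P^*$ that lie in $X$. The top subproblem is assigned $P^*$ itself. Consider a selected subproblem with $|X|\ge2$ and $a\ge1$, and cut each of its paths greedily into pieces. A piece that starts at $x$ has \emph{size} $s'=t_\lambda(x)/16$, and it continues as long as the path stays in $\Ball(x,s'/2)$.

We have $s'\le s/2$. Indeed, either $s'=1/16$, or \eqref{eq:light} gives $8s'<d(x,p)\le3s$. By (a), the piece lies in some $Z(p',s')$. The port $(x,16s')$ shows that the attachment for $(p',s')$ exists. We enter this attachment and assign the piece to it. Its set $X'$ lies in $\Ball(x,6s')$. So if $|X'|\ge2$, then \eqref{eq:light} yields
\begin{equation}\label{eq:density}
\frac{\mu(X')}{s'}\le\frac12\cdot\frac{\mu(X)}{s}.
\end{equation}

Let $\Sigma_a$ be the total size of the pieces assigned at parameter $a$, with $\Sigma_k=s_0$. If a piece is not the last of its path, then its size is less than twice the distance from its start to the start of the next piece. A last piece has at most half the size of the path from which it was cut. The paths assigned at one parameter are disjoint, so
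\[
\Sigma_{a-1}\le2d(P^*)+\Sigma_a/2.
\]
It follows that $\Sigma_a\le16B$ for all $a$.

To apply item 3 of Lemma~\ref{lem:skeleton}, list the pieces of a subproblem path by path. The port used by a piece is within $6s'$ of its start, and passing from one path to the next adds $O(s)$. All selected subproblems with parameter $a$ therefore cost $O(\Sigma_a+\Sigma_{a-1}+d(P^*))=O(B)$ together, including those that are labeled leaves. For $a=0$ the cost is $O(\Sigma_0)$. The total is $O(kB)$.

A point of $P^*$ that does not become a selected label lies in a selected subproblem with $a=0$ and $|X|\ge2$. By \eqref{eq:density}, these subproblems have total weight at most
\[
2^{-k}\,\frac{Lg}{s_0}\,\Sigma_0\le\frac g2.
\]
The selection thus meets at least $g/2$ groups, and Theorem~\ref{thm:poly} follows.

\section{Instance simplification}\label{sec:simple}

\begin{proof}[Proof of Lemma~\ref{lem:simple}]
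Let $d$ be the shortest-path distance, and discard the vertices farther than $B$ from $r$. None of them belongs to an optimal tree. Let $V$ be a maximal set of remaining vertices that contains $r$ and has pairwise distances greater than $2$. Map each remaining vertex to a representative in $V$ within distance $2=B/n$, and replace every group by the set of its representatives. No group grows, and item 1 holds.

Doubling and shortcutting an optimal tree gives a path from $r$ that meets every group, has length at most $2B$, and has at most $n$ vertices. Passing to representatives adds at most $2B/n$ per edge. After removing repetitions we obtain $P^*$, which proves item 2.

For item 3, expand each edge into a shortest path. Then join every vertex whose representative is connected to $r$ to that representative, at total cost at most $B$. A spanning tree of the component of $r$ is feasible.
\end{proof}

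\section{Construction of the skeleton}\label{sec:skeleton}

We now prove Lemma~\ref{lem:skeleton}. Connecting every scale separately would cost a factor equal to the number of scales. Instead we merge scales into phases, whose lengths adapt to the distribution of $\nu$, and buy one tree per phase.

\paragraph{Clusters.}
For each scale $t$, let $D_t=\{x\in\Ball(o,\lambda):t_\lambda(x)\le t\}$. Link two points of $D_t$ if their distance is at most $2t$. The connected components are the \emph{clusters} of scale $t$. Clusters of different scales are regarded as different objects, even if they are equal as sets, and $t_C$ denotes the scale of $C$.

There is a single cluster of scale $\lambda$. A cluster of scale $t<\lambda$ lies in a unique cluster of scale $2t$, its parent. Thus the clusters form a rooted tree. Set
\[
N(C)=\bigcup_{x\in C}\Ball(x,t_C),\qquad m(C)=\nu(N(C)).
\]
The definition of $D_t$ gives $m(C)\ge t_C$. The sets $N(C)$ of one scale are disjoint, and each is contained in the set of its parent. Consequently, $N(C)$ and $N(C')$ are disjoint unless one of the two clusters is an ancestor of the other.

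\paragraph{Phases.}
We partition the cluster tree from the top into connected parts called \emph{phases}. The root starts a phase. For a cluster $C$, sum the ratios $t_K/m(K)$ over all clusters $K$ from $C$ up to the top of its phase, inclusive. If the sum is less than $1$, the children of $C$ join its phase. Otherwise each child starts a new phase. For a phase $U$ with top cluster $C$, write $N(U)=N(C)$ and $m(U)=m(C)$.

Each ratio is at most $1$, so the ratios along any chain within a phase sum to less than $2$. The clusters $K$ whose sets $N(K)$ contain a given point form a chain. Hence
\begin{equation}\label{eq:packing}
\sum_{K\in U}t_K=\sum_{z\in N(U)}\nu(\{z\})\sum_{\substack{K\in U\\z\in N(K)}}\frac{t_K}{m(K)}\le2m(U).
\end{equation}

\begin{lemma}\label{lem:phase}
For each phase $U$, we can construct in polynomial time a tree $T_U$ of cost at most $30\,m(U)$ such that every point of every cluster $C\in U$ is within distance $2t_C$ of a vertex of $T_U$.
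\end{lemma}

\begin{proof}
Process the clusters of $U$ in order of increasing scale. While the current cluster $C$ has a point $x$ farther than $2t_C$ from all points picked so far for $U$, pick $x$ and give it radius $r_x=t_C$. This ensures the distance requirement. The balls $\Ball(x,r_x)$ are disjoint subsets of $N(U)$, and each has measure at least $r_x$. Thus $\sum_xr_x\le m(U)$.

After processing $C$, we connect all picked points that lie in $C$. Each point of $C$ is within $2t_C$ of a picked point. That picked point belongs to $D_{t_C}$, and so it belongs to $C$. Since $C$ is connected by links of length at most $2t_C$, its picked points are connected by links of length at most $6t_C$.

The picked points of each child of $C$ in $U$ have already been joined. We therefore need at most one new edge for each such child and one for each newly picked point. A child has half the scale of $C$. By \eqref{eq:packing}, the total cost is at most
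\[
6\sum_xr_x+12\sum_{K\in U}t_K\le30\,m(U).\qedhere
\]
\end{proof}

Let $U$ be a phase with top cluster $C$. If $U$ is not the root phase, then a vertex of $T_U$ lies in the parent of $C$. It is therefore within distance $4t_C\le4m(U)$ of the tree of the parent phase. If $U$ is the root phase, then a vertex of $T_U$ is within distance $\lambda\le m(U)$ of $o$. Let $E_U$ consist of the edges of $T_U$ and one such connecting edge. Its cost is at most $34\,m(U)$.

\begin{proof}[Proof of Lemma~\ref{lem:skeleton}]
An attachment with port $(x,t)$ belongs to the cluster of scale $t$ that contains $x$, and to the phase of that cluster. For each phase $U$, create an AND node that carries $E_U$. Give it an optional unmarked child for each child phase, namely the AND node of that phase. Also give it an optional marked child for each attachment that belongs to $U$. This child consists of the attached tree together with a shortest edge from the entry point to $T_U$. By Lemma~\ref{lem:phase}, this edge has length at most $3t$.

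All labels below the node of $U$ lie in $N(U)$, and these sets are disjoint for different child phases. A root-to-leaf path contains at most one new marked node. This proves item 1. Item 2 follows from the connecting edges.

For item 3, call a cluster \emph{active} if one of the given attachments belongs to it or to one of its descendants. Select the phases whose top clusters are active, together with the given attachments. The entry edges cost at most $3\sum_jt_j$. The root phase has $m(U)\le2\lambda$. It remains to bound the sum of $m(U)$ over the other selected phases.

Let $U$ be such a phase, and let $\mathcal K(U)$ be the set of ancestors of its top cluster that lie in the parent phase. These clusters are active, and the stopping rule gives
\[
m(U)\le\sum_{K\in\mathcal K(U)}t_K\,\frac{m(U)}{m(K)}.
\]
For fixed $K$, the phases $U$ with $K\in\mathcal K(U)$ have disjoint sets $N(U)\subseteq N(K)$. Their values $m(U)$ thus sum to at most $m(K)$. It follows that
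\begin{equation}\label{eq:active}
\sum_{\substack{U\text{ selected}\\U\text{ not the root}}}m(U)\le\sum_{K\text{ active}}t_K.
\end{equation}

Fix a scale $t$. The active clusters of this scale are those that contain a point $x_j$ with $t_j\le t$. Break the sequence $x_1,\dots,x_m$ by deleting every index with $t_j>t$ and by cutting at every step longer than $2t$. Each remaining run lies in a single cluster. The number of active clusters of scale $t$ is therefore at most
\[
1+|\{j:t_j>t\}|+|\{j:d(x_j,x_{j+1})>2t\}|.
\]
Multiply by $t$ and sum over the scales. Since the scales form a geometric sequence, the right side of \eqref{eq:active} is at most
\[
2\lambda+\sum_{j\le m}t_j+\sum_{j<m}d(x_j,x_{j+1}).\qedhere
\]
\end{proof}

\begin{thebibliography}{CDLV17}
\bibitem[HY]{HY}
Hajiaghayi and Yun.
Result as stated in \cite[Section~1]{BN26}, where it is reference~16.
\end{thebibliography}

\end{document}
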